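\documentclass{amsart}
\usepackage{amssymb,esint}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Lloc}{\mathbf{L^1_{loc}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\title[Many particle limit for the Aw-Rascle-Zhang model]
{A short proof of the many particle limit for the Aw-Rascle-Zhang model with vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 35L65, 90B20.}
\keywords{Aw-Rascle-Zhang model, follow-the-leader model, many particle limit, vacuum.}

\begin{document}

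\begin{abstract}
We give a short proof of a theorem of Di Francesco, Fagioli and Rosini: the follow-the-leader scheme converges, up to a subsequence, to a weak solution of the Aw-Rascle-Zhang system, vacuum included. Compactness comes from one linear equation satisfied by both Riemann invariants. Consistency is the chain rule along the particle paths, and uses no $\mathbf{BV}$ estimate. We also identify the initial trace of the limit. This shows that the original statement needs a correction outside the support of the initial density.
\end{abstract}

\maketitle

\section{Introduction}

The second order traffic model of Aw, Rascle \cite{AR} and Zhang \cite{Z} (ARZ) is the system
\begin{equation}\label{eq:ARZ}
\begin{cases}
\rho_t+(\rho\,v)_x=0, & t>0,\ x\in\R,\\
(\rho\,w)_t+(\rho\,v\,w)_x=0, & t>0,\ x\in\R,
\end{cases}
\qquad w=v+p(\rho),
\end{equation}
for a \emph{density} $\rho$, a \emph{velocity} $v$ and a \emph{Lagrangian marker} $w$, with a given \emph{pressure} $p$. Its microscopic version \cite{AKMR} is the \emph{follow-the-leader} (FTL) system
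\[
\dot x_i=w_i-p\left(\frac{\kappa}{x_{i+1}-x_i}\right),
\]
in which every particle has mass $\kappa$ and keeps its own marker $w_i$.

Di Francesco, Fagioli and Rosini \cite{DFR} proved that, as $\kappa\to0$, this system converges along a subsequence to a weak solution of \eqref{eq:ARZ}, even if vacuum is present. After a maximum principle and bounds on the variation of $v$ and $w$, their proof turns to the density. It combines a bound on the variation of $\rho$, time continuity in a Wasserstein distance, and a generalised Aubin-Lions lemma from \cite{DR}. The weak formulation is then derived from the equation for the discrete density by integrating by parts on moving cells, and the remainder is controlled by the variation of $v$.

The purpose of this note is to prove the same theorem, for the same scheme and under the same hypotheses, from two observations.
\begin{itemize}
\item The discrete velocities solve a linear system $\dot v_i=a_i\,(v_{i+1}-v_i)$ with $a_i\ge0$, and the markers solve it with $a_i=0$. This gives the maximum principle and the compactness of $v$ and $w$, in space and in time. The density then converges because it is a continuous function of $(v,w)$.
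\item For a test function $\phi$, the derivative of $\phi(t,x_i(t))$ has zero integral in time. Summed over $i$ with weights $\kappa$ and $\kappa\,w_i$, this identity is a Riemann sum for the weak formulation. The error is $O(\kappa)$, however long the cells are and however much the velocity oscillates.
\end{itemize}
Thus neither the variation nor the time continuity of the density is ever estimated, and no integration by parts is performed. Beyond calculus and elementary ODE theory we use only the theorems of Helly and Arzel\`a-Ascoli. The result is Theorem~\ref{thm:main}.

One point of the statement in \cite{DFR} has to be corrected. There the limit is required to attain the initial values of $v$ and $w$ on the whole line. This can fail outside the support of the initial density, see Example~\ref{ex}. We prove that $(v,w)$ attains its datum on that support, and that the conserved variables attain theirs on the whole line. We recover the literal statement for every datum for which it is true.

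Our approach is closest to the short proof by Holden and Risebro \cite{HR} for the scalar first order model. The telescoping sum in Proposition~\ref{prop:est}, a semi-discrete form of Harten's lemma \cite{H}, and the duality argument which follows it are adapted from \cite{HR}. The idea of bounding the variation of $v$ and $w$ for this scheme is that of \cite{DFR}. The proof in \cite{HR} also needs the variation of the density, a growth estimate for the cell lengths, and a summation by parts for the consistency; all three are absent here. Our second observation rests on a classical fact from mean field limits \cite{Do}, namely that an empirical measure solves the continuity equation exactly. Empirical measures have been used for FTL models in \cite{DR,BG}, among others.

Recently Colombo, Guerra and Marcellini \cite{CGM} treated general speed laws and infinite mass, with a different atomization, and obtained entropy inequalities and uniqueness under further conditions. We do not address these questions, and our comparison with \cite{CGM} concerns its statements only. These include the $\mathbf{L^1}$-Lipschitz continuity in time of $v$ and $w$, and the warning that $w$ may miss its datum in the vacuum \cite[Theorem~2.5 and Remark~2.3]{CGM}. They require a Lipschitz pressure and an initial density in $\mathbf{BV}$, and the constants in the proof of \cite{DFR} depend on the same two quantities. Neither property follows from the hypotheses of the theorem, as $p(\rho)=\sqrt\rho$ and $p(\rho)=\rho^2$ respectively show, and neither is used below.

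The note is organised in three further sections. Section~\ref{sec:pre} introduces the two models and the maximum principle. Section~\ref{sec:conv} contains the scheme and the proof of its convergence. Section~\ref{sec:vac}, on which that proof does not depend, discusses the initial condition in the vacuum.

\section{Preliminaries}\label{sec:pre}

\subsection{The ARZ model}

Let $\R_+\doteq[0,+\infty[$. The pressure $p\colon\R_+\to\R_+$ is continuous, of class $\mathbf{C^2}$ on $]0,+\infty[$, and
\begin{equation}\label{eq:p}
p(0)=0,\qquad p'(\rho)>0,\qquad 2\,p'(\rho)+\rho\,p''(\rho)>0\qquad\text{for }\rho>0.
\end{equation}
As in \cite{DFR}, it is understood that $p^{-1}$ is defined on $\R_+$, and the unknown is the pair of Riemann invariants
\[
(v,w)\in\mathcal W\doteq\{(v,w)\in\R^2\colon 0\le v\le w\},
\qquad\text{with}\qquad \rho\doteq p^{-1}(w-v).
\]

\begin{definition}[Weak solutions]\label{def:weak}
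A map $(v,w)\in\mathbf{L^\infty}(\R_+\times\R;\mathcal W)\cap\mathbf{C^0}(\R_+;\Lloc(\R;\mathcal W))$ is a weak solution of \eqref{eq:ARZ} if
\begin{equation}\label{eq:weak}
\int_{\R_+}\int_\R\rho\,(\phi_t+v\,\phi_x)\begin{pmatrix}1\\ w\end{pmatrix}\dd x\,\dd t=0
\qquad\text{for all }\phi\in\mathbf{C_c^\infty}(]0,+\infty[\times\R).
\end{equation}
We call $(v,w)(0,\cdot)$ its \emph{initial trace}.
\end{definition}

\subsection{The FTL model}

Fix $\kappa,L>0$, markers $w_0,\dots,w_{N-1}\in[0,L]$ and initial positions $\bar x_0<\dots<\bar x_N$. Particles $x_0<\dots<x_N$ divide the line into the \emph{cells}
\[
I_{-1}\doteq\,]-\infty,x_0[,\qquad I_i\doteq[x_i,x_{i+1}[\quad(0\le i<N),\qquad I_N\doteq[x_N,+\infty[.
\]
We put $y_i\doteq\kappa/|I_i|$ for $0\le i<N$. For the two unbounded cells we put $y_{-1}=y_N\doteq0$, $w_{-1}\doteq w_0$ and $w_N\doteq w_{N-1}$. With
\[
v_i\doteq w_i-p(y_i),\qquad -1\le i\le N,
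\]
the FTL system is
\begin{equation}\label{eq:FTL}
\dot x_i=v_i,\qquad x_i(0)=\bar x_i,\qquad 0\le i\le N.
\end{equation}
Note that $v_{-1}$ and $v_N$ are constant. Set $R\doteq p^{-1}(L)$ and $\Lambda\doteq p(R)+R\,p'(R)$.

\begin{lemma}[Maximum principle]\label{lem:max}
If $v_i(0)\ge0$ for all $i$, then \eqref{eq:FTL} has a unique solution for all $t\ge0$. It satisfies $0\le v_i\le w_i$ and, for $0\le i<N$,
\begin{equation}\label{eq:lin}
\dot v_i=a_i\,(v_{i+1}-v_i),\qquad\text{where}\quad 0\le a_i\,|I_i|\le\Lambda.
\end{equation}
\end{lemma}

\begin{proof}
Consider the maximal solution in the open set $\{x_0<\dots<x_N\}$. Differentiating $v_i=w_i-p(\kappa/|I_i|)$ gives the equation in \eqref{eq:lin}, with $a_i\doteq y_i\,p'(y_i)/|I_i|>0$. If $v_{i+1}\ge0$ at all times, then $\dot v_i\ge-a_i\,v_i$, and so $v_i\ge0$. Since $v_N\ge0$, all the velocities are nonnegative. Hence $v_i\in[0,w_i]$ and $y_i\le R$. The speeds are bounded and $|I_i|\ge\kappa/R$, so the solution is global. Finally, $\rho\mapsto p(\rho)+\rho\,p'(\rho)$ is increasing by \eqref{eq:p}, whence $y_i\,p'(y_i)\le\Lambda$.
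\end{proof}

\section{The particle scheme and its convergence}\label{sec:conv}

Let $(\bar v,\bar w)\in\mathbf{BV}(\R;\mathcal W)$, taken right continuous, be such that $\bar\rho\doteq p^{-1}(\bar w-\bar v)$ has compact support and mass $M>0$. Let $S$ be the support of the measure $\bar\rho\,\dd x$. We call \emph{gaps} the connected components of $\R\setminus S$. Set $L\doteq\|\bar w\|_{\mathbf{L^\infty}(\R)}$ and $\bar q\doteq\bar w-\bar v=p(\bar\rho)$.

For $n\in\mathbb N$, the atomization of \cite{DFR} is given by $N\doteq2^n$, $\kappa\doteq M/N$, $\bar x_0\doteq\min S$ and
\[
\bar x_{i+1}\doteq\min\left\{x\colon\int_{\bar x_i}^x\bar\rho=\kappa\right\},
\qquad w_i\doteq\esssup_{[\bar x_i,\bar x_{i+1}]}\bar w,\qquad 0\le i<N.
\]
We omit the index $n$ on these quantities. Every $\bar x_i$ belongs to $S$. Since $y_i(0)$ is the mean of $\bar\rho$ on $I_i(0)$, for $0\le i<N$ we have
\begin{equation}\label{eq:between}
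w_i=\esssup_{I_i(0)}\bar w,\qquad
\essinf_{I_i(0)}\bar q\le p(y_i(0))\le\esssup_{I_i(0)}\bar q.
\end{equation}
As $\bar q\le\bar w$, it follows that $v_i(0)\ge0$, and Lemma~\ref{lem:max} applies. The approximate solution is
\[
(\rho^n,V^n,W^n)(t,x)\doteq(y_i(t),v_i(t),w_i)\qquad\text{for }x\in I_i(t),\quad -1\le i\le N.
\]
It satisfies $0\le V^n\le W^n\le L$ and $\rho^n=p^{-1}(W^n-V^n)$.

A gap $J$ contains no particle at $t=0$, so $W^n(0,\cdot)$ is constant on $J$. The partitions are nested, so this constant is nonincreasing in $n$. We denote its limit by $c_J$.

\begin{proposition}[Estimates on $V^n$ and $W^n$]\label{prop:est}
Let $F$ be $V^n$ or $W^n$, and let $C\doteq2\,(L+\TV[\bar w]+\TV[\bar q])$. Then, for all $t,s\ge0$,
\[
\TV[F(t)]\le C,\qquad \|F(t)-F(s)\|_{\mathbf{L^1}(\R)}\le(\Lambda+L)\,C\,|t-s|.
\]
\end{proposition}

\begin{proof}
Let $f_i$ be the value of $F$ on $I_i$. Put $d_i\doteq f_{i+1}-f_i$ for $-1\le i<N$, and $d_N\doteq0$. Then $\dot f_i=b_i\,d_i$, where $b_i\doteq a_i$ if $F=V^n$ and $0\le i<N$, and $b_i\doteq0$ in all other cases.

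At $t=0$ we have $|d_{-1}|,|d_{N-1}|\le L$. By \eqref{eq:between}, any other $|d_i|$ is at most the oscillation of $\bar w$ plus that of $\bar q$ on $I_i(0)\cup I_{i+1}(0)$. Summing separately over even and odd $i$, we find $\TV[F(0)]\le C$. Next, $\dot d_i=b_{i+1}\,d_{i+1}-b_i\,d_i$ with $b_i\ge0$, so that for a.e.\ $t$
\[
\frac{\dd}{\dd t}\TV[F(t)]=\sum_{i=-1}^{N-1}\frac{\dd}{\dd t}|d_i|
\le\sum_{i=-1}^{N-1}\bigl(b_{i+1}\,|d_{i+1}|-b_i\,|d_i|\bigr)=0.
\]
This proves the first estimate. If $\psi\in\mathbf{C_c^0}(\R)$ and $|\psi|\le1$, then by Lemma~\ref{lem:max}
\[
\left|\frac{\dd}{\dd t}\int_\R\psi\,F\,\dd x\right|
=\left|\sum_{i=0}^{N-1}b_i\,d_i\int_{I_i}\psi\,\dd x-\sum_{i=0}^{N}d_{i-1}\,v_i\,\psi(x_i)\right|
\le(\Lambda+L)\,C.
\]
The second estimate follows by integrating in time and taking the supremum over $\psi$.
\end{proof}

\begin{proposition}[Consistency]\label{prop:cons}
For every $\phi\in\mathbf{C_c^\infty}(]0,+\infty[\times\R)$,
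\begin{multline*}
\left|\int_{\R_+}\int_\R\rho^n\,(\phi_t+V^n\phi_x)\begin{pmatrix}1\\ W^n\end{pmatrix}\dd x\,\dd t\right|\\
\le\kappa\,(1+L)\int_{\R_+}\int_\R\bigl(|\phi_{tx}|+L\,|\phi_{xx}|\bigr)\,\dd x\,\dd t.
\end{multline*}
\end{proposition}

\begin{proof}
Let $g_i(t,x)\doteq\phi_t(t,x)+v_i(t)\,\phi_x(t,x)$. Then $g_i(t,x_i(t))=\frac{\dd}{\dd t}\phi(t,x_i(t))$ has zero integral over $\R_+$. As $y_i=\kappa/|I_i|$, the integral to be estimated equals
\[
\kappa\sum_{i=0}^{N-1}\begin{pmatrix}1\\ w_i\end{pmatrix}
\int_{\R_+}\left[\fint_{I_i(t)}g_i(t,x)\,\dd x-g_i(t,x_i(t))\right]\dd t.
\]
The modulus of the bracket is at most $\int_{I_i}|\partial_xg_i|\,\dd x\le\int_{I_i}(|\phi_{tx}|+L\,|\phi_{xx}|)\,\dd x$, and the cells are disjoint.
\end{proof}

The main result follows from these two propositions.

\begin{theorem}[Many particle limit]\label{thm:main}
Assume \eqref{eq:p}. Let $(\bar v,\bar w)\in\mathbf{BV}(\R;\mathcal W)$ be such that $\bar\rho$ has compact support and positive mass. Then every subsequence of $(V^n,W^n)_{n\in\mathbb N}$ has a further subsequence which converges to a weak solution $(v,w)$ of \eqref{eq:ARZ}. The convergence holds in $\mathbf{C^0}([0,r];\mathbf{L^1}([-r,r]))$ for all $r>0$, hence in $\Lloc(\R_+\times\R;\mathcal W)$. The initial trace is
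\begin{equation}\label{eq:trace}
(v,w)(0,\cdot)=
\begin{cases}
(\bar v,\bar w)&\text{a.e.\ in }S,\\
(c_J,c_J)&\text{a.e.\ in each gap }J.
\end{cases}
\end{equation}
In particular, $(\rho,\rho\,w)(0,\cdot)=(\bar\rho,\bar\rho\,\bar w)$ a.e.\ in $\R$.
\end{theorem}

\begin{proof}
By Helly's theorem, the functions with values in $[0,L]$ and variation at most $C$ form a compact subset of $\mathbf{L^1}([-r,r])$. By Proposition~\ref{prop:est}, $V^n$ and $W^n$ are equi-Lipschitz curves in this set. The Arzel\`a-Ascoli theorem and a diagonal argument in $r$ give the stated convergence. The limit $(v,w)$ is bounded, takes values in $\mathcal W$, and is continuous from $\R_+$ to $\Lloc(\R)$. Since $p^{-1}$ is uniformly continuous on $[0,L]$, the densities $\rho^n$ converge to $\rho$ boundedly and locally in measure. Letting $n\to+\infty$ in Proposition~\ref{prop:cons}, we obtain \eqref{eq:weak}.

It remains to prove \eqref{eq:trace}. Let $x\in S$ be neither a discontinuity point of $(\bar v,\bar w)$ nor an endpoint of a gap; this excludes countably many points. For any $\varepsilon>0$, both $]x-\varepsilon,x[$ and $]x,x+\varepsilon[$ carry positive mass. Once $\kappa$ is smaller than these two masses, the initial cell containing $x$ lies in $[x-\varepsilon,x+\varepsilon]$. Thus \eqref{eq:between} gives $(V^n,W^n)(0,x)\to(\bar v,\bar w)(x)$. A gap $J$ lies in a single initial cell, so on $J$ we have $\rho^n(0,\cdot)\le\kappa/|J|\to0$ and $W^n(0,\cdot)\to c_J$.
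\end{proof}

\section{The initial condition in the vacuum}\label{sec:vac}

In \cite{DFR} the limit is asserted to have initial trace $(\bar v,\bar w)$ a.e.\ in $\R$. The following example shows that no proof can give this in general.

\begin{example}[A datum which is not attained]\label{ex}
Let $p(\rho)=\rho$, and let $(\bar v,\bar w)$ be $(3,3)$ for $x<0$, $(1,2)$ for $0\le x<1$, and $(2,2)$ for $x\ge1$. This datum satisfies all the assumptions of \cite{DFR}, including the condition imposed there on jumps at the vacuum. We have $S=[0,1]$, and all the markers equal $2$. Hence $W^n\equiv2$ for every $n$, whereas $\bar w=3$ for $x<0$.
\end{example}

The discrepancy concerns only the value given to $v=w$ where there are no vehicles, and it is easily removed.

\begin{proposition}[The datum on the whole line]
Under the assumptions of Theorem~\ref{thm:main}, the following hold.
\begin{enumerate}
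\item A subsequence of $(V^n,W^n)_{n\in\mathbb N}$ converges in $\Lloc(\R_+\times\R)$ to a weak solution with initial trace $(\bar v,\bar w)$ if and only if $\bar w=c_J$ a.e.\ in every gap $J$.
\item For any datum, a limit $(v,w)$ given by Theorem~\ref{thm:main} can be redefined inside $\{\rho=0\}$, without changing $\rho$, so as to become a weak solution with initial trace $(\bar v,\bar w)$ a.e.\ in $\R$.
\end{enumerate}
\end{proposition}

\begin{proof}
Two weak solutions which agree a.e.\ have the same initial trace, by continuity in time. Hence, by Theorem~\ref{thm:main}, any weak solution which is the limit of a subsequence has the trace \eqref{eq:trace}, and at least one such solution exists. Since $\bar v=\bar w$ in the gaps, (1) follows.

For (2), let $D\doteq\{(t,x)\in\R_+\times\R\colon\dist(x,S)>L\,t\}$. The particles start in $S$ and have speed at most $L$. Therefore $\rho^n(t,x)\le\kappa/(\dist(x,S)-L\,t)$ in $D$, and so $\rho=0$ a.e.\ in $D$. Replace $(v,w)(t,x)$ by the vacuum state $(\bar v,\bar w)(x)$ for $(t,x)\in D$. The density and the integrand in \eqref{eq:weak} are unchanged. The new initial trace is $(\bar v,\bar w)$, because $D\cap\{t=0\}=\R\setminus S$. Continuity in time is preserved, since $t\mapsto\chi_D(t,\cdot)$ is continuous in $\Lloc(\R)$. Indeed, $t\mapsto\chi_D(t,x)$ is continuous at $t=0$ for every $x$, and at any $t>0$ for every $x$ outside the countable set $\{\dist(\cdot,S)=L\,t\}$.
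\end{proof}

\end{document}
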